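\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\epf}{\,\,\,\hbox{\vrule height1.5ex width.5em}\medskip}
\newcommand{\X}{\mathcal X}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{\bf Nondeformability of Hermitian symmetric spaces in $\Gm$-equivariant families with nondegenerate source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Irreducible compact Hermitian symmetric spaces are conjectured not to jump in smooth families of compact complex manifolds. We prove this for $\Gm$-equivariant families whose source is not contained in the closed orbit of a proper parabolic subgroup. The weights of the action are arbitrary, and the central fiber is not assumed to be K\"ahler. We also show that every smooth family has, after a base change, a bimeromorphic trivialization whose center is nondegenerate in this sense. The conjecture is thereby reduced to the holomorphic extension of the Euler vector field of the base. The proof lifts orbits from the central fiber to the symmetric space, by means of the Bia{\l}ynicki-Birula decomposition of a space of rational curves.
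\end{abstract}

\section{Introduction}

Let $\X\to\Delta$ be a smooth family of compact complex manifolds whose fibers $X_t$, $t\neq0$, are biholomorphic to an irreducible Hermitian symmetric space $S$ of compact type. The nondeformability conjecture, which goes back to a problem of Kodaira and Spencer on $\PP^n$, asserts that $X_0\cong S$. Siu \cite{Siu} proved it for projective spaces and Hwang \cite{Hw} for quadrics. Hwang-Mok \cite{HM} settled all $S$ under the assumption that $X_0$ is K\"ahler. An approach to the remaining cases by jets was announced in a lecture of Siu \cite{Siu2}, but we know of no published proof.

Without the K\"ahler assumption $X_0$ is only Moishezon, and may a priori contain curves of degree zero or less. The lines of $X_t$ can then break in the limit, and one loses the compact family of lines on which \cite{HM} is based. Non-K\"ahler limits do occur for other projective manifolds, even canonically polarized ones \cite{Li2}.

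The proofs of Siu and Hwang study limits of Euler vector fields and of their orbits. This led Fang-Wu \cite{FW} to resolve the orbit foliations on Grassmannians according to the Bia{\l}ynicki-Birula decomposition \cite{Bi}. In this paper we bring that decomposition back to the nondeformability problem, and apply it to families which themselves carry a $\Gm$-action.
\smallskip

We work over $\mathbb C$ and write $S=G/P$ with $G={\rm Aut}^0(S)$.

\begin{definition}
An equivariant limit of $S$ is a smooth proper morphism of algebraic spaces $t:\X\to\mathbb A^1$, together with an identification $\X\setminus X_0=S\times\Gm$ over $\Gm$, such that the action $u\cdot(s,t)=(s,ut)$ extends to $\X$.
\end{definition}

These are the smooth test configurations for $S$, with no polarization required. The {\it source} $Z$ is the component of the fixed locus which contains $\lim_{u\to\infty}u\cdot x$ for general $x\in X_0$. Each point of $Z$ is the limit of exactly one orbit $\{s\}\times\Gm$, and this embeds $Z$ into $S$.

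\begin{definition}
A subvariety of $S$ is nondegenerate if it is not contained in the closed orbit of a proper parabolic subgroup of $G$.
\end{definition}

For the Grassmannian $G(p,n)$ this means that the corresponding $p$-planes span $\mathbb C^n$ and have no nonzero vector in common. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be an irreducible Hermitian symmetric space of compact type, and let $\X$ be an equivariant limit of $S$ with nondegenerate source. Then $\X=S\times\mathbb A^1$.
\end{theorem}

The statement fails for other homogeneous spaces of Picard number one. Pasquier-Perrin \cite{PP} degenerated the variety of lines on $Q^5$ to a smooth $G_2$-variety. Kuznetsov's description \cite{Ku} exhibits this as an equivariant limit whose source, the adjoint variety of $G_2$, is nondegenerate.

Return now to an arbitrary smooth family $\X\to\Delta$ with $X_t\cong S$ for $t\ne0$. A {\it trivialization} is a bimeromorphic map $\X\dashrightarrow S\times\Delta$ over $\Delta$ which is biholomorphic for $t\neq0$. Its {\it center} is the image of $X_0$ in $S$. In the spirit of Langton's theorem \cite{La}, nondegeneracy can always be arranged.

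\begin{proposition}\label{triv}
After shrinking $\Delta$ and a finite base change, $\X$ has a trivialization with nondegenerate center.
\end{proposition}

\begin{corollary}\label{euler}
If the vector field $t\frac{\partial}{\partial t}$ of some trivialization with nondegenerate center is holomorphic at one point of $X_0$, then $X_0\cong S$.
\end{corollary}

For instance, the deformation of $S$ to the normal bundle of a nondegenerate submanifold $Z\subsetneq S$ cannot be completed to a smooth proper family by adding points to its central fiber. The same holds for weighted normal bundles. Nondegeneracy is automatic in the presence of enough symmetry.

\begin{corollary}\label{sym}
Let $H\subset G$ be a subgroup, possibly finite, contained in no proper parabolic subgroup. An equivariant limit of $S$ to which the action of $H$ extends is $S\times\mathbb A^1$.
\end{corollary}

\begin{remark}
These results fall short of the conjecture. We do not know how to prove that $t\frac{\partial}{\partial t}$ extends in general. Nor do we treat equivariant limits with degenerate source, since the change of trivialization in Proposition \ref{triv} need not preserve the extension property.
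\end{remark}

The paper is organized as follows. In \S\ref{prelim} we fix notation and collect standard facts. In \S\ref{fields} we show that the vector fields of $S$ with the highest pole along $X_0$ generate an action of a vector group, whose one-dimensional orbits through $Z$ lift to $S$. The dimensions of the orbits of this group then take the place of a K\"ahler class, and produce a compact family $C$ of lines in $X_0$. In \S\ref{lines} we realize an open subset of the variety of minimal rational tangents of $S$ as a fibration in affine spaces over $C$, and show that the closures of the fibers are cones. In \S\ref{cases} we analyze such fibrations for each $S$ and prove the statements above.

\section{Preliminaries}\label{prelim}

A function $g$ has {\it weight} $w$ if $g(u\cdot x)=u^wg(x)$. Near a fixed point of a smooth $\Gm$-space there are holomorphic coordinates which are homogeneous in this sense, and their weights are those of the tangent space. We use the Bia{\l}ynicki-Birula theorem in the following form, valid for smooth separated algebraic spaces (see \cite{Dr,AHR}). Each component $Y$ of the fixed locus is smooth. Its {\it attractor}, formed by the points with $\lim_{u\to0}u\cdot x\in Y$, is a fibration over $Y$ in affine spaces, of dimension equal to the number of positive weights. It is an open subspace if no weight is negative. The symmetric statements hold for $u\to\infty$.

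Let $\iota$ be the index of $S$, so that $-K_S=\OO(\iota)$. For $z\in S$ denote by $K=K_z\subset\PP(T_zS)$ the variety of lines through $z$. It spans $\PP(T_zS)$, has dimension $\iota-2$, and is cut out by quadrics. Let $c-1$ be the dimension of the union of the lines of $K$ through one of its points. Apart from projective spaces and quadrics we have the following cases (see \cite{LM}).
\[
\begin{array}{c|ccccc}
S&G(p,n)&LG(n,2n)&OG(n,2n),\ n\geq5&E_6/P_1&E_7/P_7\\ \hline
K&\PP^{p-1}\times\PP^{n-p-1}&v_2(\PP^{n-1})&G(2,n)&OG(5,10)&E_6/P_1\\
\dim K&n-2&n-1&2n-4&10&16\\
c&&&n&8&12
\end{array}
\]
Here $2\leq p\leq n-2$, and $OG(n,2n)$ is one family of maximal isotropic subspaces.

The {\it rank} of a tangent vector is the least number of vectors in the cone over $K$ with that sum, and similarly for cotangent vectors. The closed irreducible cones in $T_zS$ which are stable under the isotropy group are the loci $R_l$ of vectors of rank at most $l$. The base locus of the $(l+1)$-st fundamental form of $S$ is $R_l$ (see \cite[\S3]{LM}). Hence the tangent vectors of a curve of degree $d$ lie in $R_d$. We identify $T^*_zS$ with the nilradical $\mathfrak u_z\subset\g$ of the isotropy algebra, which is abelian.

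\begin{lemma}\label{spr}
For $0\neq\varphi\in\g$, the set $\{z\in S:\varphi\in\mathfrak u_z\}$ is contained in the closed orbit of a proper parabolic subgroup.
\end{lemma}
\pf{Lemma \ref{spr}} Let $\varphi\in\mathfrak u_z$. For a suitable maximal torus fixing $z$, it is a sum of root vectors for strongly orthogonal roots $\beta_i$ of $\mathfrak u_z$. Then $h=\sum\beta_i^\vee$ is the neutral element of an $\mathfrak{sl}_2$-triple for $\varphi$. As $\mathfrak u_z$ is abelian, its roots are nonnegative on $h$. So $\mathfrak u_z$ lies in the Lie algebra of the Jacobson-Morozov parabolic $Q$, which depends only on $\varphi$. Therefore the stabilizer of $z$ in $Q$ is parabolic, and $Q\cdot z$ is closed.\epf

Until the end of \S\ref{others} we suppose that {\it $S$ is in the table, and that $\X$ is an equivariant limit with nondegenerate source $Z\neq S$.} We shall reach a contradiction.

Extend $\OO(1)$ to a line bundle $L$ on $\X$, linearized with weight $0$ along $Z$. It generates $H^2(X_0,\mathbb Z)$, and degrees of curves refer to $L$. Let $X^\circ\subset X_0$ be the open set of points whose limit for $u\to\infty$ lies in $Z$, and let $f:X^\circ\to Z$ be the limit map. Then $L|_{X^\circ}=f^*\OO(1)$.

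\begin{lemma}\label{pic}
The class of a nonzero effective divisor on $X_0$ is a positive multiple of $L$. The complement of $X^\circ$ has codimension at least two.
\end{lemma}
\pf{Lemma \ref{pic}} The image of a general complete intersection curve in a projective modification of $X_0$ meets every nonzero effective divisor positively. Since $L$ is effective, the first statement follows. A point of $S$ is degenerate, so $Z$ contains a curve, which has positive degree. Hence every divisor meets $Z$.\epf

\section{Limits of vector fields and their orbits}\label{fields}

\subsection{The vector group}

Each $\xi\in\g$ is an invariant vector field on $S\times\Gm$. Let $m\geq0$ be the least integer such that $\widehat\xi:=t^m\xi$ is regular on $\X$ for all $\xi$. Since $[\widehat\xi,\widehat\eta]=t^m\widehat{[\xi,\eta]}$, these fields commute on $X_0$ if $m\geq1$.

\begin{lemma}\label{wt}
At a fixed point $y\in X_0$ all weights are at least $-m$, and the weight space of $T_yX_0$ for $-m$ is spanned by the vectors $\widehat\xi(y)$.
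\end{lemma}
\pf{Lemma \ref{wt}} Take homogeneous coordinates $(x_i,t)$ at $y$, with $x_i$ of weight $\mu_i$. The curve $\{x=0\}$ is the germ of the closure of an orbit $\{s\}\times\Gm$. Along it the fields $t^{\mu_i}\partial/\partial x_i$ are invariant, and so form a basis of $T_sS$. Thus $\widehat\xi=\sum b_it^{m+\mu_i}\partial/\partial x_i$ along this curve. The constants $b_i$ are arbitrary because $S$ is homogeneous, and both statements follow.\epf

Write the weights of $X_0$ along $Z$ as $-w_i$, with $0\leq w_i\leq m$. They are not all zero because $Z\neq S$, so $m\geq1$. Let $F\subset T_{X_0}|_Z$ be the subbundle of weight $-m$, and let $k$ be its rank. By the proof above, $\xi(z)\mapsto\widehat\xi(z)$ defines a surjection
\[
N:T_S|_Z\longrightarrow F,\qquad N(T_Z)=0.
\]
We put $M_z:=F_z^*\subset\mathfrak u_z$.

For nilpotent $\xi$ the flow of $\widehat\xi$ is an algebraic action of $\mathbb G_a$ on $\X$. Such $\xi$ span $\g$, so the vector group $V=(\g,+)$ acts algebraically on $X_0$. In homogeneous coordinates at $z\in Z$, the coefficient of $\partial/\partial x_i$ in $\widehat\xi$ has weight $m-w_i$. On $X_0$ it therefore vanishes if $w_i<m$, and is a function on $Z$ if $w_i=m$. In other words, $V$ acts on $X^\circ$ by translations in the coordinates of weight $-m$. Its orbits are tangent to a subbundle $f^*F\subset\ker df$, and $V\cdot z\cong F_z$. By the minimality of $m$ we have $k\geq1$.

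By Lemma \ref{pic}, $f^*\det F$ extends to a line bundle on $X_0$. Write its class as $eL$. The bundle $F$ is generated by $\g$, and $z\mapsto M_z$ is not constant by Lemma \ref{spr}. Hence
\begin{equation}\label{e}
e\geq1.
\end{equation}

\subsection{Lifting the orbits}\label{lift}

Fix $z\in Z$. For $0\ne v\in F_z$ let $c_v:\PP^1\to X_0$ be the curve $c_v(s)=(sv)\cdot z$. It satisfies $u\cdot c_v(s)=c_v(u^{-m}s)$. Its end point $y(v):=c_v(\infty)$ is fixed, and depends only on $[v]\in\PP(F_z)$. Choose an equivariant splitting
\begin{equation}\label{split}
c_v^*T_{X_0}=\bigoplus\OO(d_i),
\end{equation}
where the $i$-th summand has weight $-w_i$ at $0$. It then has weight $md_i-w_i$ at $\infty$.

\begin{lemma}\label{free}
All $d_i$ are nonnegative.
\end{lemma}
\pf{Lemma \ref{free}} By Lemma \ref{wt}, a negative summand would have weight exactly $-m$ at $\infty$. Some global section $\widehat\xi$ would then have a nonzero component in it, which is impossible.\epf

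Let $\mathcal H\to\mathbb A^1$ be the algebraic space of nonconstant maps $\PP^1\to X_t$ sending $0$ to the closure of $\{z\}\times\Gm$. Let $\Gm$ act on it by $(u\cdot\Gamma)(s)=u\cdot\Gamma(u^ms)$. Along a fixed map the coordinate $x_i$ is a multiple of $s^{w_i/m}$, so the fixed points are exactly the $c_v$.

By Lemma \ref{free}, $\mathcal H$ is smooth over $\mathbb A^1$ at $c_v$. If $e_i$ is a homogeneous frame of the $i$-th summand over $\PP^1\setminus\{\infty\}$, the relative tangent space has the basis
\begin{equation}\label{tan}
s^le_i\quad(1\leq l\leq d_i),\qquad\text{of weight }\ lm-w_i\geq0.
\end{equation}
So every component $\widehat C$ of the fixed locus is injectively immersed in $F_z\setminus\{0\}$ as a cone, and {\it its attractor is open in $\mathcal H$}.

Let $d$ be the degree of the curves in $\widehat C$. The fiber $H^\circ$ of the attractor over $t=1$ is a nonempty open subset of the variety of maps $(\PP^1,0)\to(S,z)$ of degree $d$. That variety is irreducible \cite{KP}. Hence $d\geq1$, and there is at most one component of each degree. For $\Gamma\in H^\circ$ we have
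\begin{equation}\label{lim}
\lim_{u\to0}u\cdot\Gamma=c_v\ \text{ with }\ v=N\Gamma'(0),\qquad y(v)=\lim_{t\to0}\,(\Gamma(\infty),t).
\end{equation}
The vectors $\Gamma'(0)$ are dense in some $R_l$ with $l\leq d$. Moreover $l\geq2$ if $d\geq2$, as one sees from curves in a totally geodesic $\PP^1\times\PP^1\subset S$. Thus $\widehat C$ is dense in the closure of $N(R_l)$.

\subsection{A compact family of lines}

For a fixed point $y$ put $\nu(y):=\dim V\cdot y$. By Lemma \ref{wt} this is the multiplicity of the weight $-m$, so it is locally constant. From now on $\widehat C$ is a component on which $\nu(y(v))$ is maximal, and $C$ is its quotient by scalars. The next argument is in the spirit of the transversality criterion of \cite{Bi2}.

\begin{lemma}\label{closed}
$C$ is a closed submanifold of $\PP(F_z)$, and $y:C\to X_0$ is finite.
\end{lemma}
\pf{Lemma \ref{closed}} Take an algebraic arc $v(\lambda)$ in $F_z\setminus\{0\}$ which lies in $\widehat C$ for $\lambda\neq0$. We must show that the rational map $(\lambda,s)\mapsto c_{v(\lambda)}(s)$ is regular at $(0,\infty)$.

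Suppose it is not, and resolve it by blowing up fixed points. The weights of $\lambda$ and $1/s$ are $0$ and $m$. So the exceptional curves form a chain of orbit closures, all oriented in the same way, on which the $m$-th roots of unity act trivially. Their image is a nontrivial chain in $X_0$ leading from $y(v(0))$ to $\lim_{\lambda\to0}y(v(\lambda))$.

Consider one link of this chain, leading from $y'$ (for $u\to\infty$) to $y''$ (for $u\to0$). Near $y'$ it involves only coordinates whose weight is negative and divisible by $m$. By Lemma \ref{wt} it therefore lies in the closure of $V\cdot y'$. This orbit is affine, so $y''$ lies in its boundary and $\nu(y'')<\nu(y')$. Hence $\nu(y(v(0)))$ exceeds the maximum, a contradiction.

The curves $c_v$ now define a morphism from the projective cone over $C$ to $X_0$, of degree $d$ on the rulings. So $y^*L$ is numerically $\OO_C(d)$, and $y$ is finite.\epf

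\begin{proposition}\label{one}
$d=1$. In particular, $C$ is the closure of $N(K)$.
\end{proposition}
\pf{Proposition \ref{one}} Suppose that $d\geq2$.

Assume first that $k=1$, which is the situation of Wahl's theorem \cite{Wa}. The inclusion of $f^*F$ extends to a map $\mathcal F\to T_{X_0}$ from a line bundle of class $eL$. It is tangent to $c_v$. A vector field tangent to a curve lifts to the normalization, so we get a nonzero map $c_v^*\mathcal F\to T_{\PP^1}$. Since $ed\geq2$, this is an isomorphism. Hence $c_v$ is a simply connected compact leaf of a foliation which is regular along it. Its normal bundle is flat, which gives $\iota d=2$. This is absurd.

Assume now that $k\geq2$. Then $C$ contains the secant variety of $N(K)$, and $N(K)$ spans $\PP(F_z)$. So the tangent space of $C$ at a point of $N(K)$ is everything. As $C$ is smooth, $C=\PP(F_z)$.

Take a general $\Gamma\in H^\circ$. It is an immersion, and $A=\Gamma'(0)$ has rank $l\geq 2$. Let $B\subset T_zS$ be the fiber at $0$ of the sum of the summands of degree at least $2$ in $\Gamma^*T_S$. It contains $A$. The number of positive summands is $\dim R_l\leq d(\iota-1)$. If $B$ were a line, the only summand of degree at least $2$ would be $T_{\PP^1}$, and we would get $\iota d=\dim R_l+1$. This is impossible for $d\geq2$, so there is $A'\in B$ independent of $A$.

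By (\ref{lim}) and Lemma \ref{closed}, the point $[N\Gamma'(0)]$ is constant under small deformations of $\Gamma$ which fix $\Gamma(\infty)$. By generic smoothness, $N(B)$ is therefore a line. The same holds for general translates of $\Gamma$ under the isotropy group. So $\bigwedge^2N$ kills the submodule of $\bigwedge^2T_zS$ generated by $A\wedge A'$.

This submodule is all of $\bigwedge^2T_zS$. Indeed, $\bigwedge^2T_zS$ is irreducible unless $S$ is a Grassmannian. In that case it has two summands, and a component of $A\wedge A'$ vanishes only if $Ax\wedge A'x=0$ for all $x$, or if the same holds for the transposes. As $A$ has rank at least two, this would force $A'\in\mathbb CA$. Thus $\bigwedge^2N=0$, contrary to $k\geq2$.\epf

\section{Bia{\l}ynicki-Birula decomposition on the space of lines}\label{lines}

\subsection{The fibration over \texorpdfstring{$C$}{C}}

We call a rational curve of degree one a {\it line}, and write $c_\alpha$ for the line given by $\alpha\in C=C_z$. Let $\mathcal L\to\mathbb A^1$ be the quotient by ${\rm Aut}(\PP^1,0)$ of the open set of lines in $\mathcal H$ which are free and immersed at $0$. The action is free and proper, as one sees on $2$-jets at $0$. By (\ref{tan}), the attractor $\mathcal L^+$ of $C$ is open. Its fiber over $t=1$ is an open set $\Omega\subset K$, and
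\[
N:\Omega\longrightarrow C
\]
is a fibration in affine spaces $\Omega_\alpha$. Put $j=\dim\Omega_\alpha=\iota-2-\dim C$.

For a fixed point $y$ let $\Phi_y=\{s\in S:\lim_{t\to0}(s,t)=y\}$. It is irreducible, and its dimension is the number of positive weights of $T_yX_0$. Any point other than $z$ of a line through $z$ can be taken as $\Gamma(\infty)$. So (\ref{lim}) gives
\begin{equation}\label{phi}
\ell\setminus\{z\}\subset\Phi_{y(\alpha)}\qquad\text{for all }\ell\in\Omega_\alpha.
\end{equation}
Let $\Pi_y\subset X_0$ be the germ at $y$ of the coordinate subspace of weight $m$.

\begin{lemma}\label{std}
Let $\alpha\in C$ and $y=y(\alpha)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $c_\alpha^*T_{X_0}=\OO(2)\oplus\OO(1)^{\iota-2}\oplus\OO^{\dim S-\iota+1}$.
\item The closure of $\Phi_y$ is the cone over $\overline{\Omega}_\alpha$ with vertex $z$.
\item The lines of $\Pi_y$ through $y$ which are close to $c_\alpha$ are curves $c_{\alpha'}$, with $\alpha'\in C_{z'}$ for some $z'\in Z$. The assignment of $z'$ extends to a linear embedding $\PP(\Pi_y)\to Z$.
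\end{enumerate}
\end{lemma}
\pf{Lemma \ref{std}} First let $\alpha$ be general. By Lemma \ref{closed}, $y$ is an immersion at $\alpha$. So exactly $\dim C$ summands of (\ref{split}) have $(w_i,d_i)=(m,1)$, and
\[
\dim\Phi_y=\#\{i:d_i\geq1\}-\dim C.
\]
By (\ref{phi}) this is at least $j+1$, so at least $\iota-1$ of the $d_i$ are positive. Their sum is $\iota$, and one of them is at least $2$. This proves (a) for general $\alpha$.

It follows that the weights at $y(\alpha)$ are at most $m$, for general $\alpha$ and hence for all $\alpha$. Now let $\alpha$ be arbitrary. A line of $\Pi_y$ close to $c_\alpha$ meets $X^\circ$, and is pointwise fixed by the $m$-th roots of unity. So it is one of the curves of \S\ref{lift}, for some $z'$. Its degree is one, because $L$ has weight $m$ at $y$. Hence it belongs to $C_{z'}$.

The sections of $\OO_Z(1)$ extend by Lemma \ref{pic} to invariant sections of $L$ on $X_0$. Near $y$ they are functions of weight $m$, and thus linear on $\Pi_y$. So $\PP(\Pi_y)\dashrightarrow Z$ is a linear map. By Lemma \ref{closed} it has finite fibers near $c_\alpha$, which proves (c).

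A summand with $d_i\geq2$ has $md_i-w_i\leq m$, so $(w_i,d_i)=(m,2)$. The section $se_i$ is then tangent to $\Pi_y$ and is killed by $df$. By (c) there is only one such summand, and (a) follows. Finally (a) gives $\dim\Phi_y=j+1$ for every $\alpha$, so (b) follows from (\ref{phi}).\epf

\begin{lemma}\label{omega}
$\Omega=K\setminus\PP(\ker N_z)$.
\end{lemma}
\pf{Lemma \ref{omega}} Let $E$ be the restriction of $T_{\X/\mathbb A^1}$ to the closure of $\{z\}\times\Gm$. Let $\mathcal K$ be the normalization of the closure of $K\times\Gm$ in $\PP(E)$. By Lemma \ref{std}(a), the tangent map $\mathcal L^+\to\PP(E)$ is unramified along $C$, hence everywhere. By Zariski's main theorem, $\mathcal L^+$ is open in $\mathcal K$.

Let $\mathcal K^+\subset\mathcal K$ be the open set where the component in $F_z$ of the tangent vector is nonzero. It is affine over $\PP(F_z)$ with nonnegative weights, so $u\to0$ retracts it onto its fixed locus. That locus is therefore irreducible. It contains $C$ as an open and closed subset, so it equals $C$. Thus $\mathcal K^+=\mathcal L^+$, and we restrict to $t=1$.\epf

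Denote by $\gamma$ a general deformation of $c_\alpha$ in $X_0$. It passes through a general point, and avoids any prescribed subset of codimension two \cite[II.3.7]{Ko}. In particular $\gamma\subset X^\circ$, and $f\circ\gamma$ is a line in $Z$. So $f^*F|_\gamma$ injects into the normal bundle of $\gamma$. By Lemma \ref{std}(a),
\begin{equation}\label{bound}
{\rm Hom}(\OO(2),f^*F|_\gamma)=0.
\end{equation}

\subsection{The fibers are cones}

\begin{lemma}\label{ray}
$\dim\Pi_{y(\alpha)}\geq2$ for every $\alpha\in C$.
\end{lemma}
\pf{Lemma \ref{ray}} The dimension does not depend on $\alpha$. Suppose that it is one. Then no summand of (\ref{split}) has $(w_i,d_i)=(0,1)$.

Let $\mathcal P\to X_0$ be the manifold of pointed free lines in $X_0$ which are immersed at the marked point. Denote by $\tau$ a tangent vector at the marked point. Fix a Hermitian metric, and over $X^\circ$ put
\[
\vartheta=|\tau\bmod f^*F|\,/\,|\tau|.
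\]

Near $\alpha\in C$, choose homogeneous coordinates $x_i$ at $z$ dual to the splitting, with $x_1$ corresponding to $\OO(2)$. The functions $q_i=dx_i(\tau)/dx_1(\tau)$ on $\mathcal P$ have weights $m-w_i$. By Lemma \ref{std}(a), the $x_i$ together with the $q_i$ for which $d_i=1$ are coordinates on $\mathcal P$. By our assumption their weights are all smaller than $m$. Let $I$ be the ideal generated by those of positive weight. It contains every $q_i$ with $w_i<m$, so it defines $\{\vartheta=0\}$. Every function of weight $m$ lies in $I^2$, in particular every $q_i$ with $w_i=0$.

Hence $C$ has a relatively compact neighborhood $\mathcal U\subset\mathcal P$ on which
\begin{equation}\label{sq}
|df(\tau)|\,/\,|\tau|\leq{\rm const}\cdot\vartheta^2,
\end{equation}
and in whose closure the zeros of $\vartheta$ over $z$ are the points of $C$. There is then $\varepsilon>0$ such that $\vartheta>\varepsilon$ at all points of $\partial\mathcal U$ whose marked point is close to $z$.

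Take a general pointed line $(\gamma,x)\in\mathcal U$ close to $C$, with $\vartheta<\varepsilon$. By (\ref{e}), $M$ is not constant along $f\circ\gamma$. So there is $\xi\in\g$ such that the section $\widehat\xi$ of $f^*F|_\gamma$ vanishes at $x$ with derivative $b\neq0$ in the direction $\tau$. The element $\lambda\xi\in V$ fixes $x$, and moves $\gamma$ to a line $\gamma_\lambda$ with tangent vector $\tau+\lambda b$.

Let $\lambda\to\infty$ along a ray on which $|\tau+\lambda b|$ increases. Then $\vartheta(\gamma_\lambda)$ decreases, so $\gamma_\lambda$ never leaves $\mathcal U$. The left side of (\ref{sq}) is of order $|\lambda|^{-1}$, because $df(\tau+\lambda b)=df(\tau)\neq0$. The right side is of order $|\lambda|^{-2}$. This is a contradiction.\epf

\begin{proposition}\label{cone}
For general $z\in Z$ and general $\alpha\in C_z$, the variety $\overline\Omega_\alpha$ is a cone of dimension $j\geq1$. In the last three cases of the table, $e+j\leq c$.
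\end{proposition}
\pf{Proposition \ref{cone}} The varieties $C_z$ form a component $\Sigma$ of the fixed locus of $\mathcal P$. It is smooth over $Z$ with compact connected fibers, hence proper. By Lemmas \ref{std}(c) and \ref{ray}, through every point of $\Sigma$ passes a rational curve $\widetilde\ell$ which is contracted by $y$ and maps isomorphically onto a line $\ell\subset Z$. Both properties persist under deformation. So we may take $\widetilde\ell$ free and general.

Let $(z,\alpha)\in\widetilde\ell$. By Lemma \ref{std}(b), every point of $\ell$ is a vertex of the closure of $\Phi_{y(\alpha)}$. Hence $\overline\Omega_\alpha$ is a cone with vertex $[\ell]$. As $N(T_Z)=0$, we have $[\ell]\notin\Omega$, and so $j\geq1$.

Regard $\alpha$ as the tautological line subbundle of $F$ on $\Sigma$, and let $\widehat T\subset F$ be the bundle of affine tangent spaces of the $C_z$. As in Lemma \ref{closed}, $y^*L$ is numerically $\OO_Z(1)\otimes\alpha^{-1}$. So $\alpha$ has degree one on $\widetilde\ell$. Evaluation of the fields $\widehat\xi$ at the end point identifies $F/\widehat T$ with the weight space for $-m$ at $y(\alpha)$, which is constant along $\widetilde\ell$. Thus $\widehat T$ has degree $e$, and $T_{\Sigma/Z}=(\widehat T/\alpha)\otimes\alpha^{-1}$ has degree $e-1-\dim C$ on $\widetilde\ell$.

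On the other hand, $dy$ embeds $T_{\Sigma/Z}|_{\widetilde\ell}$ into a trivial bundle. So it has no positive summand and at least $e-1$ trivial ones. By generic smoothness, the deformations of $\widetilde\ell$ lying over the same line $\ell$ sweep out a subvariety of $C_z$ of dimension at least $e-1$. All the corresponding $\overline\Omega_\alpha$ are cones with vertex $[\ell]$. Hence $e-1+j\leq c-1$.\epf

\section{Linear projections of varieties of minimal rational tangents}\label{cases}

Nondegeneracy will be used once more, in the following form.

\begin{lemma}\label{flag}
Let $Q\subset P$ be a parabolic subgroup, and let $Z\dashrightarrow G/Q$ be a rational section of $G/Q\to S$. If $\rho=\sum\rho_i\omega_i$ is a dominant character of $Q$, the pullback of the corresponding line bundle has degree at least $\sum\rho_i$ on $\gamma$.
\end{lemma}
\pf{Lemma \ref{flag}} Suppose that $\rho_i>0$. If the map $Z\dashrightarrow G/P_i$ were constant, $Z$ would lie in the closed orbit of a conjugate of $P_i$. So a general hyperplane section of $G/P_i$ pulls back to a nonzero effective divisor on $X_0$. We conclude by Lemma \ref{pic}.\epf

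\subsection{Grassmannians and Lagrangian Grassmannians}

If $S=LG(n,2n)$, then $K$ contains no line. This contradicts Proposition \ref{cone}.

Let $S=G(p,n)$, with tautological subbundle $U$ and quotient bundle $W$, so that $T_S=U^*\otimes W$. An irreducible cone in the Segre variety lies in a fiber of one of the two projections. By duality we may assume that, for general $z$, the general $\Omega_\alpha$ lies in some $\{a\}\times\PP(W_z)$. The projection $\Omega\to\PP(U_z^*)$ then descends to a morphism $C\to\PP(U_z^*)$, which is surjective.

By Lemma \ref{omega}, the kernel of $N(a\otimes\,\cdot\,)$ has dimension $j$ for every $a\ne0$. The quotients of $W_z$ by these kernels form a globally generated bundle $\mathcal G$ on $\PP(U^*_z)$, and $\mathcal G(-1)\subset F_z\otimes\OO$. A positive summand of $\mathcal G$ over a line would give one point of $C$ lying over every point of that line, which is impossible. So $\mathcal G$ has degree zero, and the kernel does not depend on $a$.

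Thus $N$ factors through $U^*\otimes W_1$ for a nonzero quotient $W_1$ of $W$, and for general $z$ it kills no nonzero decomposable tensor of $U^*\otimes W_1$. On $\gamma$ the bundle $U^*$ contains $\OO(1)$, and so does $W_1$ by Lemma \ref{flag}. Their product maps nontrivially to $F$, contrary to (\ref{bound}).

\subsection{Spinor varieties and the exceptional spaces}\label{others}

Let $S$ be one of the last three spaces of the table, and let $z\in Z$ be general. We use Bourbaki's numbering of roots.
\smallskip

\noindent{\it Case A: all nonzero elements of $M_z$ have rank one.} Since $\dim C\leq k-1$, Proposition \ref{cone} gives $e\leq k-(\dim K+1-c)$. For the three spaces this reads
\begin{equation}\label{ineq}
e\leq k-n+3,\qquad e\leq k-3,\qquad e\leq k-5.
\end{equation}
The space $\PP(M_z)$ is a linear space on a homogeneous variety of simply laced type. So $M_z$ is stable under a Borel subgroup fixing $z$ (see \cite[\S4]{LM}). Hence $z\mapsto(z,M_z)$ is a section as in Lemma \ref{flag}, and $\det F$ corresponds to the sum $\rho$ of the roots of $M_z$. These roots form a string descending from the highest root. Omitting the values of $k$ for which (\ref{ineq}) already contradicts (\ref{e}) in the exceptional cases, we find the following.
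\[
\begin{array}{c|cc|ccc|c}
G&D_n&D_n&E_6&E_6&E_6&E_7\\ \hline
k&\leq n-1&3&4&4&5&6\\
\rho&(k-1)\omega_1+\varepsilon_1+\cdots+\varepsilon_{k+1}&2\omega_3&\omega_1+2\omega_5&2\omega_3+\omega_6&3\omega_3&3\omega_2+\omega_7\\
e&\geq k&\geq2&\geq3&\geq3&\geq3&\geq4
\end{array}
\]
Each column contradicts (\ref{ineq}).
\smallskip

\noindent{\it Case B: some $\varphi\in M_z$ has rank at least two.} Put $\delta=4,6,8$ for the three spaces. The secant lines of $K$ through a point of rank two cut out on $K$ a smooth quadric of dimension $\delta$, its entry locus. The two families of maximal linear spaces of this quadric have different Schubert classes in $K$. Writing $\varphi$ as a sum of root vectors as in Lemma \ref{spr}, and using two of them, we find such a quadric on which $\varphi$ cuts a smooth section. The complement of that section carries the difference of the two classes.

By Lemma \ref{omega} we thus obtain a nonzero class in $H_\delta(\Omega,\mathbb Q)=H_\delta(C,\mathbb Q)$ supported off a hyperplane. So $C$ is not linear. Barth's theorem \cite{Ba} says that $C$ has the rational cohomology of the ambient space in degrees up to $\dim C-{\rm codim}\,C$. Hence
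\begin{equation}\label{barth}
\dim C-i<\delta,\qquad\text{where }i:={\rm codim}\,C\geq1.
\end{equation}

Take a general $\tau\in\Omega$ and put $\alpha=N\tau$. Let $M_\alpha\subset M_z$ be the $i$-dimensional space of forms tangent to $C$ at $\alpha$. They are tangent to $K$ along $\Omega_\alpha$. The Gauss map of $C$ is finite \cite{Za}, so the common kernel of their Hessians at $\tau$ is exactly $T_\tau\Omega_\alpha$. Therefore {\it $\overline\Omega_\alpha$ is the component through $\tau$ of the common contact locus of the forms in $M_\alpha$.} We compare this with Proposition \ref{cone}.

We shall use the following observation twice. Suppose that $i=1$, that $\dim C=\delta$, and that $M_\alpha$ is spanned by a form of rank one. Then the dual hypersurface of $C$ lies in the rank one locus of $\PP(M_z)$, which is a proper subset cut out by quadrics. So it is a quadric of dimension $\delta$, and hence
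\begin{equation}\label{entry}
\PP(M_z)\ \text{ is the span of the entry locus of a form of rank two.}
\end{equation}

Let $K=E_6/P_1$. The forms tangent at $\tau$ make up a quadratic space $\mathbb C^{10}$, and the lines of $K$ through $\tau$ correspond to the points of its $OG(5,10)$. A nonisotropic form is tangent only at $\tau$, so $M_\alpha$ is isotropic. The contact locus of an isotropic form $\psi$ is a smooth quadric $Q^8$, whose lines through $\tau$ correspond to the $5$-planes containing $\psi$. This quadric is not a cone, so $2\leq i\leq5$. Two such quadrics meet in a linear space, so $j\leq1+\binom{5-i}{2}$. Then $\dim C-i=16-j-i\geq10$, contrary to (\ref{barth}).

Let $K=OG(5,10)$. The forms tangent at the $5$-plane $\tau$ have rank one, and correspond to the linear forms on $\tau$. The lines of $K$ through $\tau$ correspond to the $3$-planes in $\tau$. The contact locus of a form is swept out by the lines whose $3$-plane it annihilates. So $(i,j)=(1,4)$ or $(2,1)$, and (\ref{barth}) excludes the latter. By (\ref{entry}), $M_z$ is conjugate to the intersection of the nilradicals of $P_1$ and $P_6$. The sum of its roots is $4\omega_1+4\omega_6$. Lemma \ref{flag} gives $e\geq8$, contrary to $e+j\leq c=8$.

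Finally let $K=G(2,U^*_z)$, where $U$ is the tautological bundle of $OG(n,2n)$. The common contact locus is $G(2,R_\alpha)$, where $R_\alpha$ is the common kernel of the skew forms in $M_\alpha$. It is a cone of positive dimension, so $\dim R_\alpha=3$ and $\dim C=2n-6$. By continuity every $\overline\Omega_\alpha$ is a plane of this type. By Lemma \ref{omega}, $\overline\Omega_\alpha\setminus\Omega_\alpha$ is a line, formed by the $2$-planes containing some point $r_\alpha\in\PP(R_\alpha)$.

We claim that $r:C\to\PP^{n-1}$ is constant. Note that ${\rm Pic}\,C={\rm Pic}\,\Omega=\mathbb Z$. For $n\geq6$ the claim follows from $\dim C>n-1$. For $n=5$ we have $i=1$, and it follows from (\ref{entry}).

So $N$ factors through $\bigwedge^2A$, where $A=U^*/r$. The birational morphism $C\to G(2,A_z)$, $\alpha\mapsto R_\alpha/r$, is an isomorphism because ${\rm Pic}\,C=\mathbb Z$. Its inverse is given by $N$, which therefore kills no nonzero decomposable vector of $\bigwedge^2A_z$. The bundle $A$ is globally generated on $\gamma$, and $\det A$ corresponds to $\omega_{n-1}+\omega_n$. So it has degree at least $2$ by Lemma \ref{flag}. The product of its two largest summands then contradicts (\ref{bound}).

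\subsection{Proofs of the main results}

\pf{Theorem \ref{main}} For $S$ in the table we have shown that $Z\neq S$ is impossible. If $S$ is a projective space or a quadric, then $X_0\cong S$ by \cite{Siu,Hw}. In that case $\X$ is an equivariant $S$-bundle over $\mathbb A^1$, given by a cocharacter of $G$. Its source is the closed orbit of the associated parabolic subgroup, so again $Z=S$. In all cases $Z=X_0$, and $\X$ is the attractor $Z\times\mathbb A^1$.\epf

\pf{Proposition \ref{triv}} The bundle $-K_{\X/\Delta}$ is relatively big, so a trivialization exists after a base change (see \cite[\S4]{Li1}). Let $S\subset\PP(E)$ be the anticanonical embedding. Choose a basis $s_1,\dots,s_h$ of the direct image of $-K_{\X/\Delta}$ near $0$. The restrictions of the $s_i$ to $X_0$ are linearly independent. The map $\X\dashrightarrow S$ has the form $x\mapsto\sum s_i(x)v_i(t)$, where $v_1(t),\dots,v_h(t)$ is a meromorphic basis of $E$.

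The point $[v_1:\cdots:v_h]\in\PP(E^{\oplus h})$ is $G$-semistable for $t\neq0$, since its determinant does not vanish. By semistable reduction \cite[Lemma 5.3]{Mu}, after a further base change and a meromorphic change of trivialization its limit at $t=0$ is semistable. The components of this limit span the same subspace of $E$ as the center. The span of the closed orbit of a proper parabolic subgroup is contracted to $0$ by a cocharacter. So the center is nondegenerate.\epf

\pf{Corollary \ref{euler}} Glue $\X$ to $S\times(\PP^1\setminus\{0\})$ by the trivialization. The result is a compact manifold bimeromorphic to $S\times\PP^1$, hence an algebraic space \cite{Ar}. The meromorphic field $t\frac{\partial}{\partial t}$ has no pole along the irreducible divisor $X_0$, so the $\Gm$-action extends. We obtain an equivariant limit.

Near a point of its source, the map to $S$ is a holomorphic function of the invariants $t^{w_i}x_i$. So it restricts to $f$ on $X_0$, and the source is the center. Theorem \ref{main} applies.\epf

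\pf{Corollary \ref{sym}} The source is stable under $H$. If it were degenerate, the Pl\"ucker point of its linear span would be unstable. Then $H$ would lie in the proper parabolic subgroup attached to this point by Kempf \cite{Ke}. So the source is nondegenerate, and Theorem \ref{main} applies.\epf

\begin{thebibliography}{99}\small

\bibitem{AHR} J.~Alper, J.~Hall, and D.~Rydh. A Luna \'etale slice theorem for algebraic stacks. {\em Ann. of Math. (2)}, 191:675--738, 2020.

\bibitem{Ar} M.~Artin. Algebraization of formal moduli. II. {\em Ann. of Math. (2)}, 91:88--135, 1970.

\bibitem{Ba} W.~Barth. Transplanting cohomology classes in complex-projective space. {\em Amer. J. Math.}, 92:951--967, 1970.

\bibitem{Bi} A.~Bia{\l}ynicki-Birula. Some theorems on actions of algebraic groups. {\em Ann. of Math. (2)}, 98:480--497, 1973.

\bibitem{Bi2} A.~Bia{\l}ynicki-Birula. Some properties of the decompositions of algebraic varieties determined by actions of a torus. {\em Bull. Acad. Polon. Sci.}, 24:667--674, 1976.

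\bibitem{Dr} V.~Drinfeld. On algebraic spaces with an action of $\mathbb G_m$. arXiv:1308.2604.

\bibitem{FW} H.~Fang and X.~Wu. Canonical blow-ups of Grassmannians I: How canonical is a Kausz compactification? arXiv:2411.10763.

\bibitem{Hw} J.-M.~Hwang. Nondeformability of the complex hyperquadric. {\em Invent. Math.}, 120:317--338, 1995.

\bibitem{HM} J.-M.~Hwang and N.~Mok. Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation. {\em Invent. Math.}, 131:393--418, 1998.

\bibitem{Ke} G.~Kempf. Instability in invariant theory. {\em Ann. of Math. (2)}, 108:299--316, 1978.

\bibitem{KP} B.~Kim and R.~Pandharipande. The connectedness of the moduli space of maps to homogeneous spaces. In {\em Symplectic geometry and mirror symmetry}, pages 187--201. World Scientific, 2001.

\bibitem{Ko} J.~Koll\'ar. {\em Rational curves on algebraic varieties}. Springer, 1996.

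\bibitem{Ku} A.~Kuznetsov. Explicit deformation of the horospherical variety of type $G_2$. arXiv:2302.09506.

\bibitem{LM} J.~M.~Landsberg and L.~Manivel. On the projective geometry of rational homogeneous varieties. {\em Comment. Math. Helv.}, 78:65--100, 2003.

\bibitem{La} S.~Langton. Valuative criteria for families of vector bundles on algebraic varieties. {\em Ann. of Math. (2)}, 101:88--110, 1975.

\bibitem{Li1} M.-L.~Li. Nondeformability of Moishezon manifolds with nonnegative Kodaira dimension. arXiv:2609.23538.

\bibitem{Li2} M.-L.~Li. Smooth limits of stable manifolds. arXiv:2610.23457.

\bibitem{Mu} D.~Mumford. Stability of projective varieties. {\em Enseign. Math. (2)}, 23:39--110, 1977.

\bibitem{PP} B.~Pasquier and N.~Perrin. Local rigidity of quasi-regular varieties. {\em Math. Z.}, 265:589--600, 2010.

\bibitem{Siu} Y.-T.~Siu. Nondeformability of the complex projective space. {\em J. Reine Angew. Math.}, 399:208--219, 1989. Errata, 431:65--74, 1992.

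\bibitem{Siu2} Y.-T.~Siu. Global non-deformability of irreducible compact Hermitian symmetric manifolds. Lecture at the conference ``Numbers and functions'', Moscow, November 2022.

\bibitem{Wa} J.~Wahl. A cohomological characterization of $\mathbb P^n$. {\em Invent. Math.}, 72:315--322, 1983.

\bibitem{Za} F.~Zak. {\em Tangents and secants of algebraic varieties}. Amer. Math. Soc., 1993.

\end{thebibliography}
\end{document}
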